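\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\textsf{E}}
\renewcommand{\P}{\textsf{P}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cabs}{\overline{\operatorname{absconv}}\,}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Exact Reach of Convex-Hull Bounds under Heavy Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
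\maketitle

\begin{abstract}
We determine the value of Lata{\l}a's convex-hull bound, that is, of the best estimate of $\E\sup_{t\in T}\ip tX$ obtainable by a union bound over linear forms. For every symmetric vector $X$ with finite moments, its exact growth rate on the powers $T^n$ is the largest value of $\E\sup_{t\in T}\ip tY$ among vectors $Y$ with smaller covariance and smaller Laplace transform. For independent heavy-tailed coordinates this rate is the $2$-summing norm, whatever the tails. It follows that, for every heavy-tailed law with $4+\delta$ moments, the bound is sharp in $\ell_2(F)$ if and only if the Banach space $F$ has cotype $2$. For vectors with doubling moments, without independence, we also obtain a two-sided dual formula for every index set. For Weibull$(r)$ coordinates it gives the order of the bound on all sets invariant under signed permutations. On $B_q^N$, $1<q<2$, the loss is of order $(\log N)^{(1/r-1)(2/q-1)}$, which answers a question of Lata{\l}a in the negative. For the norm of a Weibull matrix the bound is sharp when $r>2/3$ and loses a power of the dimension when $r<2/3$.
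\end{abstract}

\section{Introduction and statement of the main results}

Let $X$ be a symmetric integrable random vector in $\R^N$ that is not supported on a hyperplane, and write $X_t=\ip tX$. Our index sets $T\subset\R^N$ are nonempty, compact and symmetric. Put
\[
 h_T(x):=\sup_{t\in T}\ip tx,\qquad b_X(T):=\E h_T(X).
\]
The most elementary way to bound $b_X(T)$ is to place $T$ in the closed absolutely convex hull of a countable set $S$ and to take a union bound over $S$. Following Lata{\l}a \cite{La23}, define
\[
 M_X(S):=\inf_{u>0}\Bigl(u+\sum_{y\in S}\E|X_y|\ind_{\{|X_y|\ge u\}}\Bigr),
 \qquad
 H_X(T):=\inf\{M_X(S):T\subset\cabs S\}.
\]
Then $b_X(T)\le H_X(T)$. The main question of \cite{La23} asks for which $X$ and which $T$ this inequality can be reversed up to a constant.

For Gaussian vectors it can be reversed for all $T$, by the majorizing measure theorem \cite{Ta21}. The same is true for random signs (Bednorz and Lata{\l}a \cite{BL}), for independent coordinates with regular moments (Lata{\l}a and Tkocz \cite{LT15}), and for independent coordinates with log-concave tails (Hu, Wang and Wu \cite{HWW}). A recent preprint of Zhao \cite{Zh} treats all log-concave vectors; see also the account by Bednorz and Martynek \cite{BM}.

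Much less is known for heavy tails. Lata{\l}a \cite{La23} proved the reverse inequality for ellipsoids, and for linear images of $B_q^N$ with $q\ge2$, when the coordinates are independent and satisfy a $4+\delta$ moment condition. He asked about $B_q^N$ with $1<q<2$, and about Weibull coordinates. Hu and Wang \cite{HW} showed that for Weibull coordinates the reverse inequality fails on certain random sets of sign vectors. These results neither evaluate $H_X(T)$ in general nor tell which sets are good. We address both problems.

We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ when the estimate holds in both directions. Subscripts list the parameters on which $C$ may depend. The norm $\norm\cdot_{L_p}$ is probabilistic, $\norm\cdot_p$ is the $\ell_p$-norm, and $B_p^N$ is its unit ball. We put $\Lambda_X(t):=\log\E e^{X_t}\in[0,\infty]$. A real variable $\xi$ is \emph{heavy-tailed} if $\E e^{s|\xi|}=\infty$ for every $s>0$.

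\begin{definition}
Let $\xi$ be a symmetric variable and $F$ a real Banach space. For $v_1,\dots,v_N\in F$ put $T_v:=\{(f(v_i))_{i\le N}:\norm f_{F^*}\le1\}$, so that $h_{T_v}(x)=\norm{\sum_ix_iv_i}$. The \emph{convex-hull bound holds in $F$} if there is $C<\infty$ such that $H_X(T_v)\le Cb_X(T_v)$ for all $N$ and all $v_1,\dots,v_N$, where the coordinates of $X$ are independent copies of $\xi$.
\end{definition}

Our first result shows that, under heavy tails, the good spaces are essentially those that Lata{\l}a's ellipsoid theorem can reach.

\begin{theorem}\label{thm:cotype}
Let $\xi$ be symmetric and heavy-tailed, with $\E|\xi|^{4+\delta}<\infty$ for some $\delta>0$. Let $F$ be a Banach space.
\begin{enumerate}
\item[(i)] The convex-hull bound holds in $\ell_2(F)$ if and only if $F$ has cotype $2$.
\item[(ii)] If $\xi$ has all moments and the bound holds in $F$ itself, then $F$ has cotype $q$ for every $q>2$.
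\end{enumerate}
\end{theorem}

For example, when $\xi$ has all moments, the bound holds in $L_p$ or in the Schatten class $S_p$ exactly when $p\le2$.

\begin{remark}
If a nonzero $\xi$ has an exponential moment, the bound holds in every space of finite cotype. Indeed, the moments of $X_t$ are then dominated by those of the symmetric exponential process, for which the bound is sharp \cite{LT15}, and under finite cotype exponential and Rademacher averages are comparable \cite[Chapter~9]{LeT}. Thus, for nonzero laws with $4+\delta$ moments and spaces $F$ of finite cotype, the classification is complete: the bound holds in $\ell_2(F)$ if and only if $\xi$ has an exponential moment or $F$ has cotype $2$.
\end{remark}

Theorem~\ref{thm:cotype} is a consequence of an exact formula, in which the coordinates of $X$ may be dependent. For $X$ in $\R^d$, let $X^n=(X^{(1)},\dots,X^{(n)})$ consist of independent copies of $X$, and let $T^n$ be the Cartesian power of $T$. Note that $b_{X^n}(T^n)=nb_X(T)$. Define
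\begin{align*}
 w_X(T)&:=\sup\bigl\{b_Y(T):Y\text{ symmetric},\ \E Y_t^2\le\E X_t^2\text{ and }\Lambda_Y(t)\le\Lambda_X(t)\text{ for all }t\bigr\},\\
 \pi_2(T)&:=\inf\bigl\{\norm A_{\mathrm{HS}}:T\subset AB_2^d\bigr\}.
\end{align*}

\begin{theorem}\label{thm:limit}
If $\E\norm X_2^2<\infty$, then $\liminf_n H_{X^n}(T^n)/n\ge w_X(T)$. If $X$ has all moments, then
\[
 \lim_{n\to\infty}\frac{H_{X^n}(T^n)}{n}=w_X(T).
\]
If the coordinates of $X$ are independent, heavy-tailed and of variance one, then $w_X(T)=\pi_2(T)$.
\end{theorem}

In high powers, therefore, the best union bound retains only the covariance and the Laplace transform of $X$. Under heavy tails it gives exactly what is obtained by enclosing $T$ in an ellipsoid and computing a second moment.

We next fix the dimension. Assume that, for some $\alpha\ge2$,
\begin{equation}\label{eq:doubling}
 \norm{X_t}_{L_{2p}}\le\alpha\norm{X_t}_{L_p}\qquad(t\in\R^N,\ p\ge1).
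\end{equation}

\begin{definition}
A \emph{flag} is an increasing family $\mathcal E=(E_p)_{p\ge1}$ of subspaces of $\R^N$ with $\dim E_p\le e^p$ and $E_p=\R^N$ for $p\ge\log(eN)$. For a flag $\mathcal E$ and for $q\ge1$, put
\begin{align*}
 W_{\mathcal E}(T)&:=\sup\{b_Y(T):\norm{Y_t}_{L_p}\le\norm{X_t}_{L_p}\text{ for all }p\ge1,\ t\in E_p\},\\
 W_q(T)&:=\sup\{b_Y(T):\norm{Y_t}_{L_p}\le\norm{X_t}_{L_p}\text{ for all }p\ge q,\ t\in\R^N\}.
\end{align*}
A vector $Y$ satisfying the constraints of a supremum is called \emph{feasible} for it.
\end{definition}

\begin{theorem}\label{thm:duality}
Assume \eqref{eq:doubling}. For every $T$,
\begin{equation}\label{eq:flag}
 H_X(T)\simeq_\alpha\inf_{\mathcal E}W_{\mathcal E}(T)\le W_{\log(eN)}(T),
\end{equation}
and for every $k\ge1$,
\begin{equation}\label{eq:low}
 W_{2+\log k}(T)\lesssim_\alpha H_X(T)+k\sup_{t\in T}\norm{X_t}_{L_1}.
\end{equation}
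In particular, if $b_X(T)\ge N^c\sup_{t\in T}\norm{X_t}_{L_1}$ with $c>0$, then $H_X(T)\simeq_{\alpha,c}W_{\log(eN)}(T)$.
\end{theorem}

Lata{\l}a \cite{La09} observed that a convex-hull bound implies comparison results under weak domination. Theorem~\ref{thm:duality} supplies a converse, and it shows that on high-dimensional sets the method cannot use moments of order much below $\log N$. This makes $H_X$ computable. Recall that a symmetric Weibull$(r)$ variable has $\P(|\xi|>u)=e^{-u^r}$.

\begin{theorem}\label{thm:weibull}
Let $0<r<1$, and let $X$ have independent symmetric Weibull$(r)$ coordinates. Put
\[
 \lambda:=(\log(eN))^{1/r-1},\qquad
 K_N:=\Bigl\{x\in\R^N:\sum_{i\le N}\bigl(\cosh(x_i/\lambda)-1\bigr)\le N/\lambda^2\Bigr\}.
\]
\begin{enumerate}
\item[(i)] If $T$ is invariant under signed permutations of coordinates, then $H_X(T)\simeq_r\sup_{x\in K_N}h_T(x)$.
\item[(ii)] For $1<q<2$,
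\[
 H_X(B_q^N)\simeq_{r,q}(\log(eN))^{(1/r-1)(2/q-1)}\,b_X(B_q^N).
\]
\item[(iii)] Let $N=n^2$ and $T=\{u\otimes v:u,v\in B_2^n\}$, so that $h_T$ is the operator norm and $b_X(T)\simeq_r\sqrt n$ by \cite{La05}. If $r>2/3$, then $H_X(T)\simeq_r\sqrt n$. If $r<2/3$, then $H_X(T)\gtrsim_r n^{(2-2r)/(2-r)}$, and this exponent exceeds $1/2$.
\end{enumerate}
\end{theorem}

Part (ii) answers the first question in the final section of \cite{La23} negatively. We do not treat the endpoint $r=2/3$ in (iii).

The upper bounds have two steps. We first find a \emph{random} linear form that detects each point with large $h_T$ with a prescribed small probability. We then sample it often enough to detect all such points at once. The sampling rests on VC theory, which Hu and Wang \cite{HW} brought to this problem in order to exclude coverings; here it constructs them. It costs a factor comparable to the dimension, and this is where $\log N$ comes from. For the lower bounds we test a given covering against a dominated vector $Y$. Most forms in the covering are small on $Y$ by a union bound. The few remaining ones are dealt with by a small modification of $Y$.

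Section~2 gathers the tools. Sections~3 and~4 contain the two halves of the limit formula. Theorems~\ref{thm:duality} and~\ref{thm:weibull} are proved in Sections~5 and~6. Section~7 identifies the $2$-summing norm and deduces Theorem~\ref{thm:cotype}.

\section{Moment estimates and preliminary reductions}

We use three known moment estimates. Throughout, $\eps_i$ are independent symmetric signs, and $g,g_i$ are independent standard Gaussian variables.

\begin{theorem}\label{thm:moments}
\begin{enumerate}
\item[(a)] {\rm(\cite{HMO}; see \cite[Section~2]{HW} for this form.)} For independent symmetric Weibull$(r)$ coordinates, $0<r<1$, and $p\ge1$,
\[
 \norm{X_t}_{L_p}\simeq_r\rho_p(t):=\sqrt p\,\norm t_2+p^{1/r}\norm t_\infty .
\]
In particular, \eqref{eq:doubling} holds with $\alpha=\alpha(r)$.
\item[(b)] {\rm(\cite{La97}.)} If $\eta_i$ are independent and symmetric, $p\ge2$, $u>0$ and $u\ge9\norm{\sum_i\eta_i}_{L_p}$, then $\sum_i\log\E|1+\eta_i/u|^p\le p$.
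\item[(c)] {\rm(\cite{Hi}.)} If $p\ge2$ and $w\in\sqrt pB_2^n\cap B_\infty^n$, then $\ip wz\lesssim\norm{\sum_i\eps_iz_i}_{L_p}$ for all $z\in\R^n$.
\end{enumerate}
\end{theorem}

For a countable set $S$ define its polar and its cost by
\[
 S^\circ:=\{x:|\ip yx|\le1\text{ for all }y\in S\},\qquad
 c_X(S):=\sum_{y\in S}\E|X_y|\ind_{\{|X_y|\ge1\}}.
\]
By the bipolar theorem and homogeneity,
\begin{equation}\label{eq:polar}
 h_T\le u\text{ on }S^\circ\quad\Longrightarrow\quad H_X(T)\le uM_X(S)\le u(1+c_X(S)).
\end{equation}
We also use the volumetric fact that a symmetric convex body $D\subset\R^m$ has a subset $D'$ with $|D'|\le5^m$ and $D\subset2\conv D'$.

Under \eqref{eq:doubling}, with $\gamma:=\log_2\alpha\ge1$,
\begin{equation}\label{eq:growth}
 \norm{X_t}_{L_{p'}}\le\alpha(p'/p)^\gamma\norm{X_t}_{L_p},\qquad
 W_p(T)\le W_{p'}(T)\le\alpha(p'/p)^\gamma W_p(T)\qquad(p'\ge p\ge1).
\end{equation}

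The next lemma is due to Lata{\l}a \cite[Section~2]{La23}. We recall the proof, since we need it without independence. It also identifies $H_X$ with the formulation used in \cite{HW}.

\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item[(a)] If $\norm{Y_{y_k}}_{L_{\log(k+2)}}\le B$ for all $k\ge1$, then $\E\sup_k|Y_{y_k}|\le M_Y(\{y_k\})\lesssim B$.
\item[(b)] Under \eqref{eq:doubling}, there is a sequence with $T\subset\cabs\{y_k\}$ and $\norm{X_{y_k}}_{L_{\log(k+2)}}\lesssim_\alpha H_X(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\ge1$ and any variable $V$,
\begin{equation}\label{eq:markov}
 \E|V|\ind_{\{|V|\ge u\}}\le u\,(\norm V_{L_p}/u)^p.
\end{equation}
Taking $u=e^2B$ and summing gives (a).

For (b), let $T\subset\cabs S$ and $M>M_X(S)$. Then $\norm{X_y}_{L_1}\le M$ for $y\in S$, and $\sum_{y\in S}\P(|X_y|\ge M)\le1$. Hence $S$ can be listed, padding with zeros if necessary, so that $\P(|X_{y_k}|\ge M)\le2/k$. For $y\neq0$ the Paley--Zygmund inequality gives $\P(|X_y|\ge\frac12\norm{X_y}_{L_p})\ge(2\alpha)^{-2p}$. Thus $\norm{X_{y_k}}_{L_p}\le2M$ whenever $p\ge1$ and $(2\alpha)^{2p}<k/2$. Now apply \eqref{eq:growth}, using the $L_1$ bound for the boundedly many $k$ that admit no such $p$.
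\end{proof}

\begin{lemma}[Sampling]\label{lem:sample}
Let $\zeta$ be a random vector, independent of $X$, with values in a subspace of dimension at most $m$, where $m\ge1$. Let $0<\delta\le1$. There is a finite subset $S$ of the support of $\zeta$ such that
\[
 \P(|\ip\zeta x|>1)<\delta\qquad\text{for all }x\in S^\circ,
\]
and
\[
 |S|\lesssim\frac m\delta\log\frac e\delta,\qquad
 c_X(S)\lesssim\frac m\delta\log\frac e\delta\cdot\E|X_\zeta|\ind_{\{|X_\zeta|\ge1\}}.
\]
\end{lemma}

\begin{proof}
The sets $\{y:|\ip yx|>1\}$ are unions of two half-spaces. On the given subspace they form a class of VC dimension at most $Cm$. By the $\eps$-net theorem \cite{HaW,BEHW}, a sample of $\lceil C(m/\delta)\log(e/\delta)\rceil$ independent copies of $\zeta$ meets, with probability at least $3/4$, every set in the class of measure at least $\delta$. With probability at least $1/2$ the cost of the sample is at most twice its expectation. Choose a sample with both properties.
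\end{proof}

\section{Random coverings of Cartesian powers}

In this section we build polytopes of negligible cost whose points have empirical laws that are asymptotically feasible for $w_X$. Each constraint concerns a single direction, so we begin with a real variable $\xi$. The first lemma is an asymptotically exact version of the random covering of the Euclidean ball in \cite{La23}.

\begin{lemma}\label{lem:variance}
Let $\xi\ne0$ be symmetric with all moments, and let $0<\eps\le1$. There are finite sets $S_n\subset\R^n$ with $c_{\xi^n}(S_n)\to0$ such that, for large $n$,
\[
 \frac1n\sum_{j\le n}x_j^2\le(1+\eps)^2\,\E\xi^2\qquad(x\in S_n^\circ).
\]
\end{lemma}

\begin{proof}
We may assume $\E\xi^2=1$. Let $a=\sqrt{2A\log n}$, with $A$ fixed below. Apply Lemma~\ref{lem:sample} with
\[
 \zeta=\frac{(g_1,\dots,g_n)}{a\sqrt n},\qquad
 \delta=\P\Bigl(|g|>\frac a{1+\eps}\Bigr)=n^{-A/(1+\eps)^2+o(1)}.
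\]
If $\norm x_2\ge(1+\eps)\sqrt n$, then $\P(|\ip\zeta x|>1)\ge\delta$, so $x\notin S_n^\circ$.

Given $\xi^n$, the variable $V=\ip\zeta{\xi^n}$ is Gaussian with variance $\norm{\xi^n}_2^2/(a^2n)$. The event $\norm{\xi^n}_2^2\le(1+\eps)n$ therefore contributes $O(n^{-A/(1+\eps)})$ to $\E|V|\ind_{\{|V|\ge1\}}$. By Rosenthal's inequality, its complement has probability decaying faster than any power of $n$. By the Cauchy--Schwarz inequality, so does the contribution of the complement. Hence
\[
 c_{\xi^n}(S_n)\le n^{1+A/(1+\eps)^2-A/(1+\eps)+o(1)},
\]
which tends to zero for large $A$.
\end{proof}

The Laplace transform is tested by sparse sign vectors. The idea resembles the low-intensity signalling used for capacity per unit cost \cite{Ve}.

\begin{lemma}\label{lem:laplace}
Let $\xi$ be symmetric with $m:=\E\cosh\xi-1<\infty$. Let $R$ be a positive integer and $0<\eps\le1$. There are finite sets $S_n\subset\R^n$ with $c_{\xi^n}(S_n)\to0$ such that, for large $n$,
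\[
 \frac1n\sum_{j\le n}\min\{\cosh x_j-1,R\}\le m+\eps\qquad(x\in S_n^\circ,\ \norm x_1\le Rn).
\]
\end{lemma}

\begin{proof}
Put $\kappa=\eps/(2R^2)$. Let $\zeta_j$ be independent, equal to each of $\pm1$ with probability $\kappa/2$, and zero otherwise. Then
\[
 \E\cosh\ip\zeta x=\prod_j\bigl(1+\kappa(\cosh x_j-1)\bigr),\qquad
 \E\cosh\ip\zeta{\xi^n}\le e^{\kappa mn}.
\]
Put $A=e^{\kappa(m+\eps/2)n}$ and $\delta_a=Ae^{-a-1}/(2Rn)$ for $a=1,\dots,Rn$. For each $a$ with $\delta_a\le1$, apply Lemma~\ref{lem:sample} to $\zeta/a$ and $\delta_a$. Let $S_n$ be the union of $\{0\}$ and the resulting sets.

If $x\in S_n^\circ$ and $\norm x_1\le Rn$, then $|\ip\zeta x|\le Rn$, and for large $n$
\[
 \E\cosh\ip\zeta x\le e+\sum_{a=1}^{Rn}e^{a+1}\P(|\ip\zeta x|>a)\le e+A/2<A.
\]
Since $\log(1+\kappa v)\ge\kappa(v-\eps/2)$ for $0\le v\le R$, the required inequality follows.

For $v\ge a\ge1$ we have $v/a\le e^{v-a}$. Thus $V=\ip\zeta{\xi^n}$ satisfies $\E|V/a|\ind_{\{|V|\ge a\}}\le2e^{-a}e^{\kappa mn}$. Also $\log(e/\delta_a)\lesssim Rn$. Summing over $a$ gives $c_{\xi^n}(S_n)\lesssim R^3n^4e^{-\kappa\eps n/2}\to0$.
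\end{proof}

\begin{proposition}\label{prop:upper}
If $X$ has all moments, then $\limsup_nH_{X^n}(T^n)/n\le w_X(T)$.
\end{proposition}

\begin{proof}
Let $D=\{t:\Lambda_X(t)<\infty\}$. Choose a countable $D_0\subset D$ such that the graph of $\Lambda_X$ over $D_0$ is dense in its graph over $D$. Apply Lemma~\ref{lem:variance} to $\xi=X_t$ for all nonzero $t\in\mathbb Q^d$ and all rational $\eps$. Apply Lemma~\ref{lem:laplace} to $\xi=X_t$ for all $t\in D_0$, all $R$ and all rational $\eps$. Transfer each resulting set to $(\R^d)^n$ by the map $y\mapsto(y_1t,\dots,y_nt)$; this does not increase its cost.

We have countably many sequences of sets, each with cost tending to zero. By a diagonal argument there are finite $S_n\subset(\R^d)^n$ with $c_{X^n}(S_n)\to0$ such that, for each of these sequences, $S_n$ contains its $n$th term for all large $n$.

Take any points $x^n=(x^n_1,\dots,x^n_n)\in S_n^\circ$. Let $Y^{[n]}=\pm x_J^n$, with a uniform sign and an independent uniform index $J$. Then $b_{Y^{[n]}}(T)=h_{T^n}(x^n)/n$. By Lemma~\ref{lem:variance}, the vectors $Y^{[n]}$ are bounded in $L_2$ for large $n$. Every subsequence therefore has a further subsequence converging in law to a symmetric $Y$, with $b_{Y^{[n]}}(T)\to b_Y(T)$.

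The same lemma gives $\E Y_t^2\le\E X_t^2$ for rational $t$, hence for all $t$. For $t\in D_0$ and all large $R$, the $L_2$ bound ensures that $\sum_j|\ip t{x_j^n}|\le Rn$. Lemma~\ref{lem:laplace} then gives $\E\min\{\cosh Y_t-1,R\}\le\E\cosh X_t-1$. Letting $R\to\infty$, we get $\Lambda_Y\le\Lambda_X$ on $D_0$, and then on $D$ by Fatou's lemma. Thus $Y$ is feasible, and
\[
 \limsup_n\frac1n\sup_{S_n^\circ}h_{T^n}\le w_X(T).
\]
Now use \eqref{eq:polar}.
\end{proof}

\section{Exclusion of cheaper coverings}

We now show that no covering beats $w_X(T)$. We need a lower bound for large deviations that is uniform in the coefficients. To obtain it, we first replace $X$ by a vector with finitely many values.

\begin{lemma}\label{lem:finite}
Let $\E\norm X_2^2<\infty$, let $Y$ be bounded and feasible for $w_X$, and let $0<\theta<1$. Then some conditional expectation $\widetilde X$ of $X$ is symmetric, takes finitely many values, is not supported on a hyperplane, and satisfies $\Lambda_{\theta Y}\le\Lambda_{\widetilde X}$.
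\end{lemma}

\begin{proof}
Take a refining sequence of finite partitions of $\R^d$, each invariant under $x\mapsto-x$, that generates the Borel sets. Let $X^{[k]}$ be the corresponding conditional expectations of $X$, and write $\Lambda_k=\Lambda_{X^{[k]}}$. Then $X^{[k]}\to X$ almost surely and in $L_2$, and $\Lambda_k\uparrow\Lambda_X$. It suffices to find one $k$ with $\Lambda_{\theta Y}\le\Lambda_k$, since all larger $k$ then work too.

Suppose instead that $\Lambda_k(s_kv_k)<\Lambda_Y(\theta s_kv_k)$ with $s_k>0$ and $\norm{v_k}_2=1$. Along a subsequence, $v_k\to v$ and $s_k\to s\in[0,\infty]$. The strict inequality remains true with $\Lambda_j$ on the left for each $j\le k$. Let first $k\to\infty$ and then $j\to\infty$, after dividing by $s_k^2$ if $s=0$ and by $s_k$ if $s=\infty$. We obtain
\[
 \begin{cases}
 \E X_v^2\le\theta^2\E Y_v^2,&s=0,\\
 \Lambda_X(sv)\le\Lambda_Y(\theta sv)\le\theta\Lambda_Y(sv),&0<s<\infty,\\
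 \norm{X_v}_{L_\infty}\le\theta\norm{Y_v}_{L_\infty},&s=\infty.
 \end{cases}
\]
In each case the right side is finite and, by feasibility, at most $\theta$ times the left side. This forces $X_v=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cramer}
Let $\widetilde X$ be symmetric with finitely many values, and let $0<\eps<1/4$. There is $\tau_0>0$, depending only on $\widetilde X$ and $\eps$, with the following property. If $V=\sum_{j\le n}\ip{y_j}{\widetilde X^{(j)}}$, $M>0$ and $\tau:=\P(V\ge M)\le\tau_0$, then
\[
 \inf_{s>0}\E e^{s(V-(1+3\eps)M)}\le\eps^2\tau .
\]
\end{lemma}

\begin{proof}
Let $p_0$ be the smallest mass of an atom of $\widetilde X$. Put $U=\widetilde X_t$ and $b=\norm U_{L_\infty}$. Under the law tilted by $e^U$, the variance of $U$ is at most $b^2$. It is also at most $p_0^{-1}\E(b-U)^2e^{-(b-U)}\le p_0^{-1}$. On the other hand, $\E U^2\ge p_0b^2$ and $\Lambda_{\widetilde X}(t)\ge\log(1+p_0b^2/2)$. Summing over $j$, we find that $\psi(s)=\log\E e^{sV}$ and $\sigma^2=\E V^2$ satisfy
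\begin{equation}\label{eq:tilt}
 s^2\psi''(s)\le K\psi(s)\le Ks\psi'(s),\qquad\psi''(s)\le K\sigma^2,\qquad\E V^4\le K\sigma^4,
\end{equation}
with $K=K(p_0)$. By the Paley--Zygmund inequality, $\sigma\le2M$ if $\tau_0$ is small.

If $\norm V_{L_\infty}\le(1+\eps)M$, the infimum is zero. Otherwise choose $s_*>0$ with $\psi'(s_*)=(1+\eps)M$. Fix $K_1\ge8K/\eps^2$ with $2e^{-\eps K_1}\le\eps^2$, and put
\[
 s=\max\{s_*,K_1/M\},\qquad m=\psi'(s)\ge(1+\eps)M.
\]
Under the law tilted by $e^{sV}$, the variable $V$ has mean $m$ and variance at most $Km/s\le\eps^2m^2/8$. So $|V-m|\le\eps m/2$ with tilted probability at least $1/2$, and on this event $V\ge M$. Consequently,
\[
 \tau\ge\tfrac12\exp\bigl(\psi(s)-(1+\eps/2)sm\bigr).
\]
If $s=K_1/M$, then $sm\le K\sigma^2s^2\le4KK_1^2$ by \eqref{eq:tilt}. This is impossible once $\tau_0<\frac12e^{-8KK_1^2}$. Hence $s=s_*$ and $(1+\eps/2)m\le(1+2\eps)M$. It follows that $e^{\psi(s)-(1+3\eps)sM}\le2\tau e^{-\eps K_1}\le\eps^2\tau$.
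\end{proof}

\begin{proposition}\label{prop:lower}
If $\E\norm X_2^2<\infty$, then $\liminf_nH_{X^n}(T^n)/n\ge w_X(T)$.
\end{proposition}

\begin{proof}
Replacing $Y$ by $Y\ind_{\{\norm Y_2\le R\}}$ preserves feasibility. It is therefore enough to consider a bounded feasible $Y$ with $b_Y(T)>0$. Fix $\theta<1$ and $\eps<1/4$, and take $\widetilde X$ and $\tau_0$ from the two lemmas. The constants below do not depend on $n$ or on the covering.

Let $T^n\subset\cabs S$ and $M>M_{X^n}(S)$. By Jensen's inequality there is $0<u\le M$ with
\begin{equation}\label{eq:budget}
 u+\sum_{y\in S}\E(|\widetilde X^n_y|-u)_+\le M.
\end{equation}
Thus the numbers $\tau_y=\P(\widetilde X^n_y\ge(1+\eps)M)$ have sum at most $1/\eps$. The set $S_0=\{y\in S:\tau_y>\tau_0\}$ has at most $1/(\eps\tau_0)$ elements. Moreover, $\E|\widetilde X^n_y|\le M$ for all $y\in S$. By the fourth moment bound in \eqref{eq:tilt} and the nondegeneracy of $\widetilde X$, this gives $\norm y_2\le CM$.

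For a small $\eta>0$, let $J$ be the set of $j\le n$ such that $\norm{y_j}_2>\eta M$ for some $y\in S_0$. Its size is at most $C^2|S_0|/\eta^2$. Define
\[
 Z=\bigl(\theta Y^{(j)}\ind_{\{j\notin J\}}\bigr)_{j\le n},\qquad M'=(1+3\eps)(1+\eps)M.
\]
Since $\Lambda_Z\le\Lambda_{\widetilde X^n}$, Chernoff's bound and Lemma~\ref{lem:cramer} yield
\begin{equation}\label{eq:many}
 \P\Bigl(\sup_{y\in S\setminus S_0}|Z_y|>M'\Bigr)\le2\eps^2\sum_{y\in S}\tau_y\le2\eps.
\end{equation}

For $S_0$ we use the $L_1$ form of the Berry--Esseen theorem \cite{Es}. It states that, if $V$ is a sum of independent centered variables bounded by $b$ and has variance $\sigma^2$, then $|\E f(V)-\E f(\sigma g)|\lesssim b$ for every $1$-Lipschitz $f$. Let $y\in S_0$, and let $y'$ be obtained from $y$ by setting the blocks in $J$ to zero. The summands of $Z_y$ and of $\widetilde X^n_{y'}$ are bounded by $C\eta M$. Expanding $\Lambda_{\theta Y}\le\Lambda_{\widetilde X}$ at the origin shows that $Z_y$ has the smaller variance. Therefore
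\[
 \E(|Z_y|-u)_+\le\E(|\widetilde X^n_{y'}|-u)_++C\eta M\le\E(|\widetilde X^n_y|-u)_++C\eta M.
\]
Fix $\eta$ with $C\eta/(\eps\tau_0)\le\eps$. Then \eqref{eq:budget} gives
\begin{equation}\label{eq:few}
 \E\max_{y\in S_0}|Z_y|\le(1+\eps)M,
\end{equation}
where an empty maximum is zero.

The size of $J$ is bounded. By the law of large numbers, for large $n$ we have, with probability at least $1-\eps$,
\[
 \sup_{y\in S}|Z_y|\ge h_{T^n}(Z)=\theta\sum_{j\notin J}h_T(Y^{(j)})\ge B:=(1-\eps)\theta nb_Y(T).
\]
Either $B\le M'$, or, by \eqref{eq:many}, $\max_{S_0}|Z_y|\ge B$ with probability at least $1-3\eps$. In the second case $(1-3\eps)B\le(1+\eps)M$ by \eqref{eq:few}. In both cases $M\ge(1-3\eps)B/(1+\eps)$. Let $n\to\infty$, and then $\eps\to0$ and $\theta\to1$.
\end{proof}

\section{Duality in a fixed dimension}

This section proves Theorem~\ref{thm:duality}. Implicit constants depend only on $\alpha$. The upper bound starts with a minimax argument in the spirit of Pietsch's domination theorem, and then passes from the resulting measure to a covering.

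\begin{proposition}\label{prop:round}
For every flag $\mathcal E$, we have $H_X(T)\lesssim W_{\mathcal E}(T)$.
\end{proposition}

\begin{proof}
Write $W=W_{\mathcal E}(T)$. Put $p_j=2^j$ for $0\le j\le J$, where $p_J\ge2N$, and set
\[
 D_j=\{y\in E_{p_j}:\norm{X_y}_{L_{p_j}}\le1\},\qquad Q=\{x:|\ip yx|\le1\text{ for all }y\in D_J\}.
\]
All these sets are compact. For a random vector $Y$ with values in $Q$, let $a=\max_j\max_{y\in D_j}\norm{Y_y}_{L_{p_j}}$. If $p\le p_J$ and $t\in E_p$, then $\norm{Y_t}_{L_p}\le\alpha a\norm{X_t}_{L_p}$ by \eqref{eq:doubling}. If $p>p_J$, then $|Y_t|\le\norm{X_t}_{L_p}$. So $Y/(\alpha\max\{a,1\})$ is feasible, and
\[
 \E h_T(Y)\le\alpha W\Bigl(1+\max_j\max_{y\in D_j}\E|Y_y|^{p_j}\Bigr).
\]
Apply the minimax theorem to mixed strategies on $Q$ and on the disjoint union of the $D_j$. It gives weights $c_j\ge0$ with sum one and random vectors $\zeta_j\in D_j$ such that
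\begin{equation}\label{eq:pietsch}
 h_T(x)\le\alpha W\Bigl(1+\sum_jc_j\E|\ip{\zeta_j}x|^{p_j}\Bigr)\qquad(x\in Q).
\end{equation}

For $i\ge0$, apply Lemma~\ref{lem:sample} to $e^{2-i}\zeta_j$ with $\delta=e^{-2(i+1)p_j}$ and $m=e^{p_j}$. This gives $S_{ij}\subset e^{2-i}D_j$ with $|S_{ij}|\le Ce^{4(i+1)p_j}$. Choose also $S_*\subset2D_J$ with $|S_*|\le5^N$ and $D_J\subset\conv S_*$. Let $S$ be the union of $S_*$ and all the $S_{ij}$. If $x\in S^\circ$, then $x\in Q$ and
\[
 \E|\ip{\zeta_j}x|^{p_j}\le e^{-2p_j}+\sum_{i\ge0}e^{(i-1)p_j}e^{-2(i+1)p_j}\le1.
\]
By \eqref{eq:pietsch}, $h_T\le2\alpha W$ on $S^\circ$.

By \eqref{eq:growth}, there is $B=B(\alpha)\ge2$ such that every $y\in S_{ij}$ satisfies
\[
 \norm{X_y}_{L_{6(i+1)p_j}}\le\alpha(6(i+1))^\gamma e^{2-i}\le B.
\]
Taking $u=eB$ in \eqref{eq:markov}, we obtain
\[
 M_X(S)\le eB\Bigl(1+5^Ne^{-2N}+C\sum_{i,j\ge0}e^{-2(i+1)2^j}\Bigr)\lesssim1.
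\]
The proposition follows from \eqref{eq:polar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
We may assume $T\ne\{0\}$. By Lemma~\ref{lem:rank}(b), take $(y_i)$ with $T\subset\cabs\{y_i\}$ and $\norm{X_{y_i}}_{L_{\log(i+2)}}\le B\simeq H_X(T)$.

For $p<\log(eN)$, let $E_p$ be the span of the $y_i$ with $\log(i+2)\le p$. This defines a flag, and $W_{\mathcal E}(T)\lesssim B$ by Lemma~\ref{lem:rank}(a). Together with Proposition~\ref{prop:round}, this proves the equivalence in \eqref{eq:flag}. The inequality in \eqref{eq:flag} comes from the flag with $E_p=\{0\}$ for $p<\log(eN)$.

To prove \eqref{eq:low}, put $q=2+\log k$ and $m=\lceil k^{1/(2\gamma)}\rceil$, so that $q\lesssim\log(m+2)$. Let $Y$ be feasible for $W_q$. By \eqref{eq:growth},
\begin{equation}\label{eq:two}
 \norm{Y_{y_i}}_{L_{\log(i+2)}}\lesssim B\quad(i>m),\qquad
 \norm{Y_{y_i}}_{L_2}\lesssim q^\gamma B\quad(i\le m).
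\end{equation}
We remove the first $m$ forms by conditioning on their rounded values, as in the entropy method of discrepancy theory. Let $K=\lceil mq^{2\gamma}\rceil$. For $i\le m$, let $V_i$ be a multiple of $B$ in $[-KB,KB]$ nearest to $Y_{y_i}$. Since $|Y_{y_i}-V_i|\le B+Y_{y_i}^2/(KB)$, we have
\[
 \E\max_{i\le m}|Y_{y_i}-V_i|\lesssim B.
\]
Put $\mathcal G=\sigma(V_1,\dots,V_m)$ and $Y'=\E(Y\mid\mathcal G)$. By Jensen's inequality, the last estimate and the first estimate in \eqref{eq:two} also hold for $Y'$. Lemma~\ref{lem:rank}(a) now gives
\[
 b_{Y-Y'}(T)\le\E\sup_i|Y_{y_i}-Y'_{y_i}|\lesssim B.
\]

The field $\mathcal G$ has at most $e^p$ atoms, where $p=\max\{q,m\log(2K+1)\}\lesssim m^2\lesssim k^{1/\gamma}$. For each atom $A$, choose $t_A\in T$ attaining $h_T(Y')$ on $A$. Then
\[
 b_{Y'}(T)=\sum_A\E Y_{t_A}\ind_A\le\E\max_A|Y_{t_A}|
 \le e\sup_{t\in T}\norm{X_t}_{L_p}\lesssim k\sup_{t\in T}\norm{X_t}_{L_1}.
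\]
Adding the two estimates proves \eqref{eq:low}. For the last assertion of the theorem, take $k=N^c$ and use $b_X(T)\le H_X(T)$ together with \eqref{eq:growth}.
\end{proof}

\section{Weibull processes on symmetric sets and on matrices}

We now apply the duality to prove Theorem~\ref{thm:weibull}. Put $L=\log(eN)$. Implicit constants may depend on $r$. We may assume that $N$ is large in terms of $r$, since for bounded $N$ both sides in (i) and (iii) are comparable to the Euclidean radius of $T$.

\begin{lemma}\label{lem:KN}
If $Y$ is feasible for $W_L$, then $\E\norm Y_{K_N}\lesssim1$, where $\norm\cdot_{K_N}$ is the norm with unit ball $K_N$.
\end{lemma}

\begin{proof}
Let $p\in[L,L+2]$ be an even integer, and put $\kappa=\lambda^2p/N$. For large $N$ we have $p\ge4$ and $e^{-p}\le\kappa\le1/\cosh(p/12)$. Let $\zeta_i$ be independent, equal to each of $\pm1$ with probability $\kappa/2$ and zero otherwise, and independent of $Y$. The binomial variable $\norm\zeta_2^2$ has $L_{p/2}$-norm at most $C(\kappa N+p)\lesssim\lambda^2p$. By feasibility and Theorem~\ref{thm:moments}(a),
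\[
 \norm{\ip\zeta Y}_{L_p}\lesssim\norm{\rho_p(\zeta)}_{L_p}\lesssim\lambda p+p^{1/r}\lesssim\lambda p.
\]
It remains to show that $\norm{\ip\zeta x}_{L_p}\le\lambda p$ implies $x\in72K_N$.

For such $x$ we have $\norm x_\infty\le\kappa^{-1/p}\lambda p\le e\lambda p$. The function $\phi(s)=\frac12((1+s)^p+(1-s)^p)$ satisfies $\phi(0)=1$, $\phi'(0)=0$ and $\phi''(s)\ge\frac14p^2e^{ps/4}$ on $[0,1]$. Hence $\phi(s)\ge\cosh(ps/4)$ on this interval. Theorem~\ref{thm:moments}(b), with $u=9\lambda p$, gives
\[
 \sum_i\log\Bigl(1+\kappa\Bigl(\cosh\frac{x_i}{36\lambda}-1\Bigr)\Bigr)\le p.
\]
Since $|x_i|/(36\lambda)\le p/12$, every logarithm has its argument in $[1,2]$. Using $\log(1+v)\ge v/2$ on $[0,1]$, we get $\sum_i(\cosh(x_i/(36\lambda))-1)\le2N/\lambda^2$. By convexity, $x\in72K_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weibull}(i) and (ii)]
Lemma~\ref{lem:KN} and \eqref{eq:flag} give $H_X(T)\lesssim\sup_{K_N}h_T$ for every $T$.

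For the converse we may assume that $T$ is convex. Choose $x\in K_N$ and $t\in T$, both nonnegative and nonincreasing, with $\ip tx=\sup_{K_N}h_T$. Let $m=\lceil\sqrt N\rceil$, and write $t=t'+t''$, where $t'$ consists of the first $m$ coordinates.

We have $\norm x_\infty\lesssim\lambda L=L^{1/r}$. With probability at least $1/2$, at least $m$ coordinates of $X$ exceed $(\frac14\log N)^{1/r}$ in absolute value. By the invariance of $T$,
\[
 \ip{t'}x\lesssim L^{1/r}\norm{t'}_1\lesssim b_X(T),\qquad\norm t_1\lesssim b_X(T).
\]
Let $T''\subset T$ be the orbit of $t''$ under signed permutations. Since $\norm{t''}_2\le N^{-1/4}\norm t_1$, estimate \eqref{eq:low} with $k=N^{1/4}$ and \eqref{eq:growth} give
\[
 W_L(T'')\lesssim H_X(T'')+b_X(T)\le2H_X(T).
\]

Let $Y=(\eps_ix_{\pi(i)})_i$, where $\pi$ is a uniform permutation independent of the signs. The variables $x_{\pi(i)}$ are negatively associated \cite{JP}. Also $\cosh(as)-1\le a^2(\cosh s-1)$ for $|a|\le1$. Hence, if $\norm v_\infty\le1/\lambda$,
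\[
 \E e^{Y_v}=\E\prod_i\cosh(v_ix_{\pi(i)})\le\prod_i\E\cosh(v_ix_{\pi(1)})\le\prod_i(1+v_i^2)\le e^{\norm v_2^2}.
\]
This Bernstein bound implies, for all $v$ and all $p\ge L$,
\[
 \norm{Y_v}_{L_p}\lesssim\sqrt p\,\norm v_2+p\lambda\norm v_\infty\le\rho_p(v).
\]
So $\ip{t''}x\le b_Y(T'')\lesssim W_L(T'')\lesssim H_X(T)$. This proves (i).

For (ii), let $s=q/(q-1)>2$. Then $h_{B_q^N}=\norm\cdot_s$ and $b_X(B_q^N)\simeq_{r,q}N^{1/s}$. The inequality $|a|^s\lesssim_s\cosh a-1$ gives $\norm x_s^s\lesssim_sN\lambda^{s-2}$ on $K_N$. This order is attained by a vector with $\lfloor N/\lambda^2\rfloor$ coordinates equal to $\lambda$ and the others zero. Finally, $1-2/s=2/q-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weibull}(iii)]
Let first $r<2/3$. Put $q=n^{2r/(2-r)}$, so that $q^{1/r-1/2}=n$. Let $Y=q^{-1/2}\eps\otimes\eps'$, with independent sign vectors $\eps$ and $\eps'$. By hypercontractivity, $\norm{Y_t}_{L_p}\le pq^{-1/2}\norm t_2$. For $p\le q$ this is at most $\sqrt p\,\norm t_2$. For $p\ge q$ it is at most $pq^{-1/2}n\norm t_\infty\le p^{1/r}\norm t_\infty$. Hence Lemma~\ref{lem:rank} gives
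\[
 H_X(T)\gtrsim b_Y(T)=nq^{-1/2}=n^{(2-2r)/(2-r)}.
\]

Now let $r>2/3$, and fix $\eta>0$ with $1/r-1+3\eta\le1/2$. For $k\in\{n^{j\eta}:j=0,1,\dots,\lfloor1/\eta\rfloor\}$, put
\[
 U_k=\{u\in B_2^n:\norm u_\infty\le k^{-1/2},\ |\operatorname{supp}u|\le kn^\eta\},\qquad s_k=\min\{n,kn^{2\eta}\}.
\]
Group the coordinates of a vector in $B_2^n$ according to their rank in decreasing order of absolute value. This writes it as a sum of one vector from each $U_k$. Taking a volumetric net on each maximal support, we find $U_k'\subset U_k$ with $U_k\subset2\conv U'_k$ and $\log|U_k'|\lesssim s_k$. For large $n$, all $s_k$ exceed $L$.

Let $Y$ be feasible for $W_L$. By \eqref{eq:flag}, it suffices to prove that
\[
 I_{k,l}:=\E\sup_{u\in U_k,\,v\in U_l}Y_{u\otimes v}\lesssim\sqrt n.
\]
By transposition we may assume $k\le l$. If $l\le kn^{2\eta}$, then $\sqrt{kl}\ge s_ln^{-3\eta}$. Taking moments of order $s_l$ on the product of the two nets gives
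\[
 I_{k,l}\lesssim\sqrt{s_l}+\frac{s_l^{1/r}}{\sqrt{kl}}\le\sqrt n+n^{1/r-1+3\eta}\le2\sqrt n.
\]
If $l>kn^{2\eta}$, put $s=s_k=kn^{2\eta}$. Then $\sqrt s\,U_l\subset\sqrt sB_2^n\cap B_\infty^n$. For fixed $u\in U_k'$, Theorem~\ref{thm:moments}(c), Fubini's theorem and feasibility give
\[
 \Bigl\lVert\sup_{v\in U_l}Y_{u\otimes v}\Bigr\rVert_{L_s}
 \lesssim s^{-1/2}\max_{\sigma\in\{-1,1\}^n}\rho_s(u\otimes\sigma)
 \le\sqrt n+s^{1/r-1}n^\eta\le2\sqrt n.
\]
Since $\log|U_k'|\lesssim s$, maximizing over $u$ costs only a constant factor.
\end{proof}

\section{The 2-summing norm and proof of the main theorem}

It remains to evaluate $w_X$ for heavy tails and to return to Banach spaces. We use Pietsch's theorem \cite[Chapter~2]{DJT} for operators on Euclidean space, in the form
\begin{equation}\label{eq:pi2}
 \pi_2(T)^2=\sup\Bigl\{\sum_jh_T(x_j)^2:\ \sum_j\ip t{x_j}^2\le\norm t_2^2\text{ for all }t\Bigr\}.
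\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The first two assertions are Propositions~\ref{prop:lower} and~\ref{prop:upper}. Under the assumptions of the third, $\Lambda_X(t)=\infty$ for all $t\ne0$. A symmetric $Y$ is then feasible exactly when $\E Y_t^2\le\norm t_2^2$ for all $t$. If $T\subset AB_2^d$, such a vector satisfies $b_Y(T)\le\E\norm{A^{\mathsf T}Y}_2\le\norm A_{\mathrm{HS}}$.

Conversely, take a finite family $(x_j)$ as in \eqref{eq:pi2}, with all $h_T(x_j)>0$. Put $\Sigma=\sum_jh_T(x_j)^2$ and $p_j=h_T(x_j)^2/\Sigma$. Let $Y$ take each of the values $\pm x_j/\sqrt{p_j}$ with probability $p_j/2$. Then $Y$ is feasible and $h_T(Y)=\sqrt\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cotype}]
Normalize $\E\xi^2=1$. We use the standard facts on cotype in \cite[Chapters~11, 12 and~14]{DJT}. In particular, Gaussian and Rademacher cotype coincide, and under finite cotype Gaussian and Rademacher averages are comparable.

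Suppose that $F$ has cotype $2$. Then so does $\ell_2(F)$. Let $v_1,\dots,v_N\in\ell_2(F)$ and $T=T_v$. For $(x_j)$ as in \eqref{eq:pi2}, the vector $\sum_jg_jx_j$ has covariance at most the identity. Hence, with constants depending on $F$ and $\xi$,
\[
 \sum_jh_T(x_j)^2\lesssim\E h_T\Bigl(\sum_jg_jx_j\Bigr)^2
 \le\E\Bigl\lVert\sum_ig_iv_i\Bigr\rVert^2
 \lesssim\Bigl(\E\Bigl\lVert\sum_i\eps_iv_i\Bigr\rVert\Bigr)^2\lesssim b_X(T)^2.
\]
Thus $T\subset AB_2^N$ for some $A$ with $\norm A_{\mathrm{HS}}\lesssim b_X(T)$. Lata{\l}a's ellipsoid theorem \cite{La23} states that, under the $4+\delta$ moment condition, $H_X(AB_2^N)\lesssim b_X(AB_2^N)$ with a constant depending only on $\xi$. Since $b_X(AB_2^N)\le\norm A_{\mathrm{HS}}$, the convex-hull bound holds in $\ell_2(F)$.

For the converse we prove slightly more: if $2\le s<\infty$, $\E|\xi|^s<\infty$, and the bound holds in $\ell_s(F)$ with constant $C$, then $F$ has cotype $2$. Take $v_1,\dots,v_d\in F$ and $T=T_v$. Place a copy of these vectors in each of the first $n$ summands of $\ell_s(F)$. The resulting index set $T_n$ is convex and has support function $(\sum_jh_T(x_j)^s)^{1/s}$. By H\"older's inequality, $T^n\subset n^{1-1/s}T_n$. Therefore
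\[
 H_{X^n}(T^n)\le Cn^{1-1/s}b_{X^n}(T_n)\le Cn\norm{h_T(X)}_{L_s}.
\]
Theorem~\ref{thm:limit} and \eqref{eq:pi2} give
\[
 \Bigl(\sum_i\norm{v_i}^2\Bigr)^{1/2}\le\pi_2(T)\le C\Bigl(\E\Bigl\lVert\sum_i\xi_iv_i\Bigr\rVert^s\Bigr)^{1/s}.
\]
Replace each $v_i$ by $m$ copies of $v_i/\sqrt m$, and let $m\to\infty$. The left side does not change. By the central limit theorem with convergence of $s$th moments, the right side tends to the same expression with $g_i$ in place of $\xi_i$. So $F$ has cotype $2$. The case $s=2$ completes the proof of (i).

For (ii), suppose that $F$ fails to have cotype $q$ for some $q>2$. By the Maurey--Pisier theorem \cite{MP}, $\ell_s$ is finitely representable in $F$ for some $2<s<\infty$. The functionals $H_X$ and $b_X$ are monotone and homogeneous in $T$, so the convex-hull bound passes from $F$ to $\ell_s$, which is isometric to $\ell_s(\ell_s)$. The preceding paragraph would then show that $\ell_s$ has cotype $2$, which is false.
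\end{proof}

\end{document}
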